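\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,amsfonts,enumerate,hyperref}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\Lap}{\Delta}
\newcommand{\D}{\nabla}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\Riem}{\mathrm{Rm}}
\newcommand{\vol}{\mathrm{Vol}}
\newcommand{\Rc}{\mathrm{Rc}}
\newcommand{\Hess}{\mathrm{Hess}\,}
\newcommand{\tr}{\mathrm{tr}\,}
\newcommand{\Id}{\mathrm{Id}}
\renewcommand{\div}{\mathrm{div}\,}

\begin{document}

\title{Stable Ricci-flat cones in dimension five}
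\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study how exceptional the stability of the Ricci-flat cone over $\CC P^2$ is. We classify the stable cones whose link is covered by a Hermitian Einstein four-manifold. There are exactly two, with links $\CC P^2$ and $(S^2\times S^2)/\ZZ_4$. In particular, the cone over the Chen-LeBrun-Weber metric is unstable, as conjectured by Hall, Haslhofer and Siepmann. We then treat the infinite families of toric Einstein four-manifolds found by Ozuch and Li-Sun. For a class of toric metrics containing these families, we show that the lowest eigenvalue of the Einstein operator is at most $-c/\vol$ when the volume is small. Hence stable cones can occur for only finitely many diffeomorphism types in this class.
\end{abstract}

\maketitle

\section{Introduction}

This article is about the classification of stable Ricci-flat cones in dimension five, the lowest dimension in which a Ricci-flat cone can have curvature. Throughout, $(\Sigma,g)$ is a closed connected four-manifold with $\Rc=3g$, so that $C(\Sigma)=(\RR_+\times\Sigma,dr^2+r^2g)$ is Ricci-flat. Following Hall-Haslhofer-Siepmann \cite{HHS}, the cone is \emph{stable} if
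\begin{equation}
\int_{C(\Sigma)}\left(\abs{\D h}^2-2\Riem(h,h)\right)dV\geq 0
\end{equation}
for every compactly supported divergence-free symmetric 2-tensor $h$. Here $\Riem(h,h)=R_{ijkl}h_{ik}h_{jl}$. The corresponding quantity on the link is
\begin{equation}
\kappa(\Sigma)=\inf_h\frac{\int_\Sigma\left(\abs{\D h}^2-2\Riem(h,h)\right)dV}{\int_\Sigma\abs{h}^2dV},
\end{equation}
where $h\neq0$ is transverse-traceless (TT). If $\kappa<0$, then $\Sigma$ is unstable as an Einstein manifold and as a Ricci shrinker. The cone is unstable precisely when $\kappa<-9/4$; see Theorem \ref{criterion}.

\subsection{Motivation I: The cone over $\CC P^2$}
The main theorem of \cite{HHS} says that $C(\CC P^2)$ is stable. The same paper shows that the cones over the other positive K\"ahler-Einstein surfaces and over the Page metric \cite{Pa} are unstable. For the Chen-LeBrun-Weber metric \cite{CLW} it gives numerical evidence for two conjectures: that the cone is unstable \cite[Conj.~1.5]{HHS}, and that the link is an unstable shrinker \cite[Conj.~1.7]{HHS}.

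Kr\"oncke \cite{Kr} later reduced the stability of any Ricci-flat cone to an eigenvalue bound on its link. Biquard-Ozuch \cite{BO} proved the second conjecture, by showing that a positive conformally K\"ahler Einstein metric is unstable unless it is half conformally flat. Their test tensor gives $\kappa<-2$, which does not decide the first conjecture. These results suggest asking whether $C(\CC P^2)$ is the only stable five-dimensional cone that is not flat.

\subsection{Motivation II: New Einstein four-manifolds}
The supply of links has recently become infinite. Ozuch \cite{Oz} constructed positive Einstein metrics on $\sharp m(S^2\times S^2)$ and on $m\CC P^2\sharp(2m+1)\overline{\CC P^2}$; for the first family see also Broder-Lafuente \cite{BL}. Li-Sun \cite{LS} constructed such metrics on every closed simply connected four-manifold that admits an effective $T^2$-action and satisfies $\chi\geq3\abs{\tau}$.

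All these metrics are \emph{toric}, meaning that $T^2$ acts effectively by isometries. Ozuch showed that his first family is unstable \cite[Prop.~6.3]{Oz}, using an orientation-reversing symmetry. We know of no earlier instability result for the other non-Hermitian examples, even in the weak form $\kappa<0$. (For noncompact Ricci-flat manifolds with a bounded Killing field, see \cite{Oz2}.)

\subsection{Heuristics for the toric case}
Ozuch's metrics collapse as $m\to\infty$, and their curvature blow-ups have Kasner ends \cite{Oz}. Our starting point is that the Kasner metric in question is itself unstable. A variation of the orbit space metric that oscillates along the boundary reduces the stability inequality to a one-dimensional Schr\"odinger operator with a negative eigenvalue. The error in this reduction is controlled by the Dirichlet energy of the shape of the torus orbits. We then show, using the smoothness of $\Sigma$ along the singular orbits, that this energy is small on a suitable annulus once the volume is small. No symmetry beyond $T^2$ is needed, and no limit is taken.

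\subsection{The results}
Our first theorem settles the question of Motivation I for the classical links and all their quotients. Let $\ZZ_4$ act on $S^2\times S^2$, with factors of equal radius, by $(x,y)\mapsto(y,-x)$. This action is free.

\begin{theorem}\label{thm1}
Suppose that the universal cover of $\Sigma$ is round or Hermitian. Then $C(\Sigma)$ is stable if and only if $\Sigma$ is one of
\begin{equation*}
S^4,\qquad \RR P^4,\qquad \CC P^2,\qquad (S^2\times S^2)/\ZZ_4
\end{equation*}
with its standard metric. In every other case $\kappa(\Sigma)<-5/2$. In particular, the Ricci-flat cone over the Chen-LeBrun-Weber metric is unstable.
\end{theorem}

So \cite[Conj.~1.5]{HHS} is true, while the answer to the question of Motivation I is no. The counterexample is elementary, but we have not seen it recorded.\\

Next, let $\Sigma$ be simply connected and toric. The circle stabilizers are generated by primitive vectors $v_1,\ldots,v_m\in\ZZ^2$, the \emph{rod vectors}. We put
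\begin{equation}
D=\max_{i,j}\abs{\det(v_i,v_j)}\geq1.
\end{equation}
The examples in \cite{Oz,BL,LS} use only the vectors $(1,0)$, $(0,1)$ and $(1,1)$, up to signs and a change of basis. They therefore all have $D=1$.

\begin{theorem}\label{thm2}
There are universal constants $c>0$ and $N<\infty$ with the following property. If $\Sigma$ is simply connected and toric, and $D^N\vol(\Sigma)\leq c$, then
\begin{equation}
\kappa(\Sigma)\leq-2-\frac{c}{D^N\vol(\Sigma)}\leq-3.
\end{equation}
In particular, $C(\Sigma)$ is unstable, and $\Sigma$ is an unstable Ricci shrinker.
\end{theorem}

\begin{cor}\label{cor1}
Along any sequence of simply connected toric positive Einstein four-manifolds with $D$ bounded and $b_2\to\infty$, we have $\kappa\to-\infty$. For bounded $D$, only finitely many diffeomorphism types can occur as links of stable cones. This applies to all the families of Ozuch, Broder-Lafuente and Li-Sun.
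\end{cor}

The statement one would most like to have is that $S^4$ and $\CC P^2$ are the only \emph{simply connected} links of stable five-dimensional cones. We do not prove this. To our knowledge, every simply connected example found so far is round, Hermitian, or toric with $D=1$. Among these, our results leave open the non-Hermitian toric metrics on finitely many diffeomorphism types, and we have no explicit list of those types.\\

The plan is as follows. Section \ref{secbasic} removes the transversality constraint from the problem. Section \ref{secquot} treats the quotients of $S^2\times S^2$. Section \ref{secherm} proves Theorem \ref{thm1}, up to an estimate for extremal K\"ahler metrics that is given in Section \ref{secext}. Section \ref{sectoric} constructs the test tensor for toric links. Section \ref{secest} estimates the error term and completes the proofs of Theorem \ref{thm2} and Corollary \ref{cor1}.

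\section{Basic facts about the stability inequality}\label{secbasic}

We write $\Lap=\div\D$, and $\norm{\cdot}$ for the $L^2$-norm. We use the following criterion. The instability direction is from \cite[Sec.~6]{HHS}. The converse is \cite[Thm.~1.2]{Kr}, whose proof gives the stability inequality for all compactly supported tensors.

\begin{theorem}[Hall-Haslhofer-Siepmann, Kr\"oncke]\label{criterion}
The cone $C(\Sigma)$ is stable if and only if $\kappa(\Sigma)\geq-9/4$.
\end{theorem}

For a traceless symmetric 2-tensor $h$ on $\Sigma$, set
\begin{equation}
Q(h)=\int_\Sigma\left(\abs{\D h}^2-2\Riem(h,h)+2\abs{h}^2-\tfrac43\abs{\div h}^2\right)dV,
\end{equation}
and denote the associated bilinear form by $Q(\cdot,\cdot)$. Up to a factor $2$, this is the form of the conformally covariant operator of Delay \cite{De} and Biquard-Ozuch \cite{BO}. It allows us to use test tensors that are not transverse.

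\begin{lemma}\label{lemQ}
If $h$ is traceless and $Q(h)<0$, then $\kappa(\Sigma)\leq-2+Q(h)/\norm{h}^2$.
\end{lemma}

\begin{proof}
For a 1-form $X$, let $h_X$ be the traceless symmetric part of $\D X$. Write $h=h_0+h_X$ with $h_0$ TT, and expand $X$ in exact and coclosed eigenforms of the Hodge Laplacian. For such an eigenform $Y$, with eigenvalue $\mu\geq0$, the standard commutation formulas on an Einstein manifold (see e.g. \cite[S2]{Kr}) give
\begin{equation}
(\D^*\D-2\Riem)h_Y=(\mu-6)h_Y,\qquad \div h_Y=-aY.
\end{equation}
Here $a=\tfrac34(\mu-4)$ if $Y$ is exact, and $a=\tfrac12(\mu-6)$ if $Y$ is coclosed. It follows that $h_0$ and the tensors $h_Y$ are mutually orthogonal, both in $L^2$ and for $Q$, and that $\norm{\div h_Y}^2=a\norm{h_Y}^2$. Thus
\begin{equation}
Q(h_Y)=(\mu-4-\tfrac43a)\norm{h_Y}^2,
\end{equation}
which equals $0$ in the exact case and $\tfrac\mu3\norm{h_Y}^2$ in the coclosed case. Consequently $Q(h)\geq Q(h_0)\geq(\kappa+2)\norm{h_0}^2$. If $Q(h)<0$, then $\kappa+2<0$, and the claim follows from $\norm{h_0}\leq\norm{h}$.
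\end{proof}

\section{Ricci-flat cones over quotients of $S^2\times S^2$}\label{secquot}

Write the product metric as $g_1+g_2$, where both factors have Gauss curvature $3$.

\begin{theorem}\label{thmquot}
Let $\Sigma=(S^2\times S^2)/\Gamma$, where $\Gamma$ acts freely by isometries. Then either $\kappa(\Sigma)\leq-6$, or $\Sigma$ is isometric to $(S^2\times S^2)/\ZZ_4$. In the second case $\kappa(\Sigma)\geq0$, so the cone is stable.
\end{theorem}

\begin{proof}
If $\Gamma$ does not exchange the factors, then the parallel tensor $g_1-g_2$ descends to $\Sigma$ and gives $\kappa\leq-6$. Otherwise, after conjugation, $\Gamma$ contains an element $\gamma(x,y)=(y,Ax)$ with $A\in O(3)$. The order of $\Gamma$ divides $\chi=4$, so $\gamma^4=1$ and $A^2=\Id$. Since $\gamma$ has no fixed point, $A$ fixes no unit vector. Hence $A=-\Id$, and $\gamma$ generates $\Gamma$.

Now let $h$ be a $\gamma$-invariant traceless tensor on $S^2\times S^2$. Decompose it as
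\begin{equation}
h=f(g_1-g_2)+h_1+h_2+h_{12},
\end{equation}
where $h_i$ is a traceless tensor along the $i$-th factor and $h_{12}$ is the mixed part. This splitting is parallel and is preserved by $\Riem$. Since $\Riem(h_i,h_i)=-3\abs{h_i}^2$ and $\Riem(h_{12},h_{12})=0$, we get
\begin{equation}
\int\left(\abs{\D h}^2-2\Riem(h,h)\right)dV\geq4\int\left(\abs{\D f}^2-6f^2\right)dV.
\end{equation}
The map $\gamma$ reverses the sign of $g_1-g_2$, so $f\circ\gamma=-f$ and $f$ has mean zero. The first nonzero eigenvalue of $S^2\times S^2$ is $6$, so the right hand side is nonnegative.
\end{proof}

\section{Ricci-flat cones over Hermitian four-manifolds}\label{secherm}

Let $(M,g)$ be a closed Hermitian four-manifold with $\Rc=3g$ and the complex orientation. By the work of Derdzi\'nski and LeBrun \cite{Der,LB1,LB2}, $M$ is a del Pezzo surface, and $g$ is K\"ahler-Einstein, the Page metric, or the Chen-LeBrun-Weber metric. In each case $g=s^{-2}k$, where $k$ is an extremal K\"ahler metric with scalar curvature $s>0$.

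The K\"ahler form $\omega$ of $k$ is harmonic for $g$ and satisfies $\abs{\omega}_g^2=2s^4$. At each point it spans the eigenspace of the largest eigenvalue of $W^+_g$, which is $s^3/6$. The transformation law for the scalar curvature reads
\begin{equation}\label{yamabe}
\Lap_gs=2s-\tfrac16s^4.
\end{equation}
In the rest of this section everything is computed with respect to $g$.

We identify 2-forms with skew endomorphisms. If $\alpha$ is self-dual and $\beta$ is anti-self-dual, then $T=\alpha\circ\beta=\beta\circ\alpha$ is symmetric and traceless. Moreover $\abs{T}^2=\abs{\alpha}^2\abs{\beta}^2$ and $T^2=\tfrac14\abs{T}^2\Id$.

\begin{lemma}\label{lemprod}
On any oriented four-manifold $\Sigma$ as in the introduction, let $\alpha$ and $\beta$ be as above and harmonic. Then for all smooth functions $\phi,\psi$,
\begin{equation}\label{product}
Q(\phi T,\psi T)=\int\left(\tfrac23\abs{T}^2\langle\D\phi,\D\psi\rangle-\phi\psi\left(\tfrac12\langle\D\abs{\alpha}^2,\D\abs{\beta}^2\rangle+4\abs{T}^2\right)\right)dV.
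\end{equation}
\end{lemma}

\begin{proof}
The Weitzenb\"ock formula gives $\D^*\D\alpha=2W^+\alpha-4\alpha$, and similarly for $\beta$. Also $\Riem(T)=(W^+\alpha)\circ\beta+\alpha\circ(W^-\beta)-T$. Therefore
\begin{equation}
(\D^*\D-2\Riem)T=-6T-2\sum_i\D_i\alpha\circ\D_i\beta.
\end{equation}
The inner product of this with $T$ is $-6\abs{T}^2-\tfrac12\langle\D\abs{\alpha}^2,\D\abs{\beta}^2\rangle$. Integration by parts gives
\begin{equation}
\int\langle\D(\phi T),\D(\psi T)\rangle=\int\left(\abs{T}^2\langle\D\phi,\D\psi\rangle+\phi\psi\langle\D^*\D T,T\rangle\right).
\end{equation}
Finally, $T$ is a multiple of the Maxwell stress tensor of $\alpha+\beta$, so $\div T=0$. Thus $\langle\div(\phi T),\div(\psi T)\rangle=\tfrac14\abs{T}^2\langle\D\phi,\D\psi\rangle$. Adding the terms gives \eqref{product}.
\end{proof}

\begin{remark}
If $\abs{\alpha}=\abs{\beta}\not\equiv0$, then $\phi=\psi=1$ gives $\kappa\leq-6$. Ozuch \cite[Prop.~6.3]{Oz} uses such a pair for his metrics on $\sharp m(S^2\times S^2)$. So for that family Corollary \ref{cor1} has no exceptions.
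\end{remark}

For $\alpha=\omega$ we recover the test tensor of Biquard-Ozuch \cite{BO}, in a bilinear form that is suited to quotients.

\begin{lemma}\label{lemBO}
Let $\beta$ be a harmonic anti-self-dual form on $M$, and let $T=\omega\circ\beta$. Then $Q(s^{-3}T,\psi T)=-\tfrac13\int_M\psi\abs{T}^2dV$ for every smooth $\psi$.
\end{lemma}

\begin{proof}
With $\phi=s^{-3}$ and $\abs{\alpha}^2=2s^4$, the integrand of \eqref{product} becomes
\begin{equation}
-4\langle\D s,\D(\psi\abs{\beta}^2)\rangle-8s\psi\abs{\beta}^2.
\end{equation}
Integrate by parts and use \eqref{yamabe}.
\end{proof}

To get below the threshold $-9/4$ we need the following estimate, which is proved in the next section.

\begin{prop}\label{props}
We have $\min_Ms^3>3/2$.
\end{prop}

\begin{proof}[Proof of Theorem \ref{thm1}]
Write $\Sigma=M/\Gamma$ with $M$ simply connected. If $M$ is round, then $\Sigma$ is $S^4$ or $\RR P^4$, and the cone is flat. If $M=\CC P^2$, then $\Gamma$ is trivial by the Lefschetz fixed point theorem, and the cone is stable by \cite[Thm.~1.3]{HHS}. The case $M=S^2\times S^2$ is Theorem \ref{thmquot}. In the remaining cases $b_2^+(M)=1$ and $b_2^-(M)>0$. We claim that there is a harmonic anti-self-dual form $\beta\neq0$ for which $T=\omega\circ\beta$ is $\Gamma$-invariant.

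An orientation-preserving element $\gamma\in\Gamma$ preserves $W^+$, so $\gamma^*\omega=\pm\omega$. If the sign is $+$, then $\gamma$ is holomorphic. It then has a fixed point by the holomorphic Lefschetz theorem, so $\gamma=1$. Hence the orientation-preserving subgroup $\Gamma_+$ is either trivial or generated by an antiholomorphic involution. There are three cases.

If $\Gamma$ is trivial, any $\beta\neq0$ will do.

If $\Gamma=\Gamma_+=\{1,\gamma\}$, then the Lefschetz number of $\gamma$ vanishes. Since $\gamma^*\omega=-\omega$, the trace of $\gamma^*$ on the anti-self-dual harmonic forms is $-1$. We can therefore choose $\beta\neq0$ with $\gamma^*\beta=-\beta$.

If $\Gamma\neq\Gamma_+$, then $M$ has signature zero, so it is the blow-up of $\CC P^2$ at one point. An antiholomorphic involution of this surface preserves the exceptional curve. It descends to $\CC P^2$, where it fixes a copy of $\RR P^2$, so it is not free. Hence $\Gamma=\{1,\gamma\}$ with $\gamma$ orientation-reversing, and we take $\beta=\gamma^*\omega$. This proves the claim.

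Now set $\psi=\sum_{\gamma\in\Gamma}\gamma^*(s^{-3})>0$ and $h=\psi T$. This tensor is $\Gamma$-invariant. By invariance and Lemma \ref{lemBO},
\begin{equation}
Q(h)=\abs{\Gamma}\,Q(s^{-3}T,h)=-\frac{\abs{\Gamma}}{3}\int_M\psi\abs{T}^2dV,\qquad
\norm{h}^2=\abs{\Gamma}\int_Ms^{-3}\psi\abs{T}^2dV.
\end{equation}
Proposition \ref{props} gives $Q(h)<-\tfrac12\norm{h}^2$. Applying Lemma \ref{lemQ} on $\Sigma$, we obtain $\kappa(\Sigma)<-5/2$.
\end{proof}

\section{Estimates for extremal K\"ahler metrics}\label{secext}

We now prove Proposition \ref{props}. Evaluating \eqref{yamabe} at a maximum of $s$ gives $\max s^3\geq12$. So it suffices to show
\begin{equation}\label{ratio}
2\min s>\max s.
\end{equation}
This inequality is invariant under scaling, and it is trivial in the K\"ahler-Einstein case.

In the other two cases $k$ is toric, and $s$ is an affine function on the moment polygon $P$. By Donaldson's formula \cite{Do}, it is determined up to a positive factor by
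\begin{equation}
\int_Psf\,dx=\int_{\partial P}f\,d\sigma\qquad\text{for all affine }f,
\end{equation}
where $d\sigma$ is the lattice length. Both polygons are symmetric under $x_1\leftrightarrow x_2$ (see \cite[Sec.~7]{HHS}), so $s$ depends only on $z=x_1+x_2$. Put $M_j=\int_Pz^jdx$ and $E_j=\int_{\partial P}z^jd\sigma$. Since $M_0M_2>M_1^2$, Cramer's rule shows that $s$ is a positive multiple of
\begin{equation}
S(z)=12(E_0M_2-E_1M_1)+12(E_1M_0-E_0M_1)z.
\end{equation}
We check \eqref{ratio} for every symmetric polygon of the relevant shape. No numerical information about the K\"ahler class is needed.

\subsection{The Page metric}
Here $P=\{x_1,x_2\geq0,\ a\leq z\leq1\}$ for some $0<a<1$. We have $M_j=(1-a^{j+2})/(j+2)$, $E_0=3-a$ and $E_1=2$. Hence
\begin{equation}
S(z)=(1-a)^3(1-3a^2+4az).
\end{equation}
This function is increasing, and $2S(a)-S(1)=(1-a)^3(5a^2-4a+1)>0$.

\subsection{The Chen-LeBrun-Weber metric}
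Here $P=\{0\leq x_1,x_2\leq a,\ z\leq a+1\}$ for some $a>1$. The push-forward of $dx$ under $z$ has density $z$ on $[0,a]$ and $2a-z$ on $[a,a+1]$. Therefore
\begin{equation*}
M_0=\frac{a^2+2a-1}{2},\quad M_1=\frac{a^3+3a^2-1}{3},\quad M_2=\frac{3a^4+12a^3+6a^2-4a-3}{12},
\end{equation*}
while $E_0=3a+1$ and $E_1=2a^2+2a$. This gives
\begin{equation}
S(z)=a^5+7a^4+6a^3+2a^2-5a-3-4(a^3-1)z.
\end{equation}
This function is decreasing, and
\begin{equation}
2S(a+1)-S(0)=(a-1)(a^2-1)^2+2a+6>0.
\end{equation}
This proves \eqref{ratio}, and with it Proposition \ref{props} and Theorem \ref{thm1}.

\section{Ricci-flat cones over toric four-manifolds}\label{sectoric}

From now on $\Sigma$ is simply connected and toric, with $T^2=\RR^2/2\pi\ZZ^2$.

\subsection{The orbit space}
We recall the structure of such metrics; see \cite[Sec.~2]{BL}, and also \cite{OR,Liu,LS}. The orbit space $B$ is a disc with right-angled corners. Its edges are labelled by the rod vectors, and the labels of two adjacent edges form a basis of $\ZZ^2$. Over the interior $B^\circ$,
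\begin{equation}
g=g_B+G_{ij}\,d\varphi^id\varphi^j,
\end{equation}
where $G$ is a function on $B^\circ$. Put
\begin{equation}
\rho=\sqrt{\det G},\qquad\ell=\log\rho,\qquad\Phi=G/\rho.
\end{equation}
The map $\Phi$ takes values in the hyperbolic plane $\HH$ of positive matrices of determinant one. The metric on $\HH$ is $g_\HH=\tfrac12\tr(\Phi^{-1}d\Phi)^2$, and $\tr\Phi=2\cosh d_\HH(\Phi,\Id)$.

The function $\rho$ is smooth on $B$ and vanishes exactly on $\partial B$. On the open edge with label $v_j$ we have $\D\rho\neq0$, and the Killing field $X$ of any $v\in\ZZ^2$ satisfies
\begin{equation}\label{edge}
\abs{X}=\abs{\det(v,v_j)}\,\abs{\D\rho}.
\end{equation}
Near a corner, $\abs{\D\rho}$ is asymptotic to the distance from that corner.

Let $K$ be the Gauss curvature of $g_B$, and take derivatives with respect to $g_B$. The Einstein equation says that $\Phi$ is harmonic with respect to the weighted measure $\rho\,dA$, and that
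\begin{gather}
\Lap\rho=-6\rho,\qquad 4K=\abs{d\Phi}^2-\abs{d\ell}^2,\label{reduced}\\
\rho^{-1}\Hess\rho=(K-3)g_B+\tfrac12d\ell\otimes d\ell-\tfrac12\Phi^*g_\HH.\label{hess}
\end{gather}
We also use the following consequence of a maximum principle for the Weyl tensor.

\begin{theorem}[Broder-Lafuente {\cite[Sec.~2.2]{BL}}; see also Li-Sun {\cite[Sec.~7]{LS}}]\label{thmK}
We have $K\leq1$. Equivalently, $\abs{d\Phi}^2\leq\abs{d\ell}^2+4$.
\end{theorem}

Let $J$ be the rotation by $\pi/2$ on $B$. Away from critical points of $\rho$, put $e_1=\D\rho/\abs{\D\rho}$ and $e_2=Je_1$. Define
\begin{equation}
\rho_0=\max\rho,\qquad F(t)=\int_{\{\rho=t\}}\abs{\D\rho}=6\int_{\{\rho>t\}}\rho\,dA,\qquad F=F(0)=\frac{3\vol(\Sigma)}{2\pi^2}.
\end{equation}
The next lemma rests on the concavity of $\sqrt\rho$, which is also used in \cite{Oz}.

\begin{lemma}\label{lemrho}
The function $\rho$ has exactly one critical point in $B^\circ$, and its level sets for $0<t<\rho_0$ are circles. Moreover:
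\begin{enumerate}[(i)]
\item $\Hess\rho(e_1,e_1)\geq-4\rho$.
\item $4\rho(\rho_0-\rho)\leq\abs{\D\rho}^2\leq4(\rho_0^2-\rho^2)$.
\item $F\geq\rho_0$, and $Fe^{-3t/\rho_0}\leq F(t)\leq F$ for $t\leq\rho_0/2$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{hess} and Theorem \ref{thmK},
\begin{equation}\label{concave}
\Hess\sqrt\rho=\sqrt\rho\left(\tfrac12(K-3)g_B-\tfrac14\Phi^*g_\HH\right)\leq-\sqrt\rho\,g_B.
\end{equation}
So every interior critical point is a nondegenerate maximum. Every ascending gradient line converges to one of them, and the basins of attraction are open. Since $B^\circ$ is connected, there is only one critical point. The statement about level sets follows.

By \eqref{reduced} and \eqref{hess},
\begin{equation}
\rho^{-1}\Hess\rho(e_1,e_1)\geq K-3+\tfrac12(\abs{d\ell}^2-\abs{d\Phi}^2)=-K-3\geq-4.
\end{equation}
This is (i). Along an ascending gradient line, $\abs{\D\rho}^2+4\rho^2$ is nondecreasing by (i), and $\abs{\D\sqrt\rho}^2+\rho$ is nonincreasing by \eqref{concave}. Comparing with the values at the maximum gives (ii).

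For $t\leq\rho_0/2$, (ii) gives $\abs{\D\rho}^2\geq2t\rho_0$ on $\{\rho=t\}$. Hence
\begin{equation}
0\geq F'(t)=-6t\int_{\{\rho=t\}}\abs{\D\rho}^{-1}\geq-3F(t)/\rho_0,
\end{equation}
which proves the bounds on $F(t)$. Finally, take $t=\rho_0/2$, so that $\abs{d\ell}\geq2$ on $\{\rho=t\}$. The geodesic curvature of this circle is
\begin{equation}
-\frac{\Hess\rho(e_2,e_2)}{\abs{\D\rho}}\leq\frac{3-K+\frac12\abs{d\Phi}^2}{\abs{d\ell}}=\frac{3+K+\frac12\abs{d\ell}^2}{\abs{d\ell}}\leq\tfrac32\abs{d\ell}.
\end{equation}
The disc $\{\rho\geq t\}$ has area at most $F(t)/(6t)$. The Gauss-Bonnet formula and $K\leq1$ now give $2\pi\leq(\tfrac16+\tfrac32)F(t)/t$. Thus $F\geq\tfrac{3\pi}5\rho_0\geq\rho_0$.
\end{proof}

\subsection{Variations of the orbit space}
We identify 1-forms and vectors on $B$. Let $\chi\in C_c^\infty(B^\circ)$. Let $U$ be a traceless symmetric endomorphism of $TB$ with $U^2=\Id$, defined near the support of $\chi$. Then $\D U=\xi\otimes JU$ for some 1-form $\xi$, and we put $\eta=-J\xi$. We regard $h=\chi U$ as an invariant horizontal tensor on $\Sigma$.

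\begin{lemma}\label{lemform}
We have $\norm{h}^2=8\pi^2\int_B\chi^2\rho\,dA$, and
\begin{multline}\label{form}
\frac{Q(h)}{4\pi^2}=\int_B\Big(2\abs{\D\chi}^2+2\chi^2\abs{\eta}^2-\tfrac43\abs{\D\chi+\chi\D\ell+\chi\eta}^2\\
+2\chi^2\big(\abs{d\Phi}^2+2\big)\Big)\rho\,dA.
\end{multline}
\end{lemma}

\begin{proof}
Let $Y_1,Y_2$ be an invariant horizontal orthonormal frame. For vertical $V$ we have $\D_VY_i=S_iV$, where
\begin{equation}\label{shape}
S_i=\tfrac12G^{-1}dG(Y_i)\qquad\text{has eigenvalues}\qquad\tfrac12\big(d\ell(Y_i)\pm\abs{d\Phi(Y_i)}\big).
\end{equation}
The horizontal derivatives of $h$ are those computed on $B$. The only other nonzero components of $\D h$ are
\begin{equation}
(\D_Vh)(Y_i,V')=(\D_Vh)(V',Y_i)=\sum_jh_{ij}\langle S_jV,V'\rangle.
\end{equation}
Since $h^2=\chi^2\Id$ on $TB$, and $JU=-UJ$, we obtain
\begin{align}
\abs{\D h}^2&=2\abs{\D\chi}^2+2\chi^2\abs{\eta}^2+\chi^2(\abs{d\ell}^2+\abs{d\Phi}^2),\\
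\div h&=U(\D\chi+\chi\eta+\chi\D\ell).
\end{align}
The horizontal leaves are totally geodesic, so $-2\Riem(h,h)=4K\chi^2=\chi^2(\abs{d\Phi}^2-\abs{d\ell}^2)$. Adding the terms and integrating over the orbits gives the claim.
\end{proof}

\subsection{The test tensor}
The following proposition contains the mechanism of instability. It does not involve $D$.

\begin{prop}\label{propkasner}
There are universal constants $L>1$ and $0<\eps<1$ with the following property. Let $0<t\leq\eps\rho_0$ and $A_t=\{t/L\leq\rho\leq Lt\}$. If
\begin{equation}\label{smallenergy}
\int_{A_t}\abs{d\Phi}^2\rho\,dA\leq\eps F,
\end{equation}
then $\kappa(\Sigma)\leq-2-\eps\rho_0/t$.
\end{prop}

\begin{proof}
We begin with a one-dimensional problem. For a function $u$ of $\sigma\in\RR$, put
\begin{equation}
i_u=2(u')^2+2(e^\sigma-\tfrac12)^2u^2-\tfrac43\big(u'+(e^\sigma+\tfrac12)u\big)^2.
\end{equation}
If $u$ has compact support, then integration by parts gives
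\begin{equation}\label{morse}
\int_\RR i_u\,d\sigma=\tfrac23\int_\RR\left((u')^2+(e^{2\sigma}-3e^\sigma+\tfrac14)u^2\right)d\sigma.
\end{equation}
The function $u_*=\exp(\sigma-e^\sigma)$ decays at both ends, and it solves
\begin{equation}
-u_*''+(e^{2\sigma}-3e^\sigma)u_*=-u_*.
\end{equation}
So for $u_*$ the right hand side of \eqref{morse} is $-\tfrac12\int u_*^2<0$. Cutting off and rescaling, we fix once and for all a constant $L>1$ and a function $u\in C_c^\infty(-\log L,\log L)$ with $\int i_u\,d\sigma=-1$.

Below, $C$ and the constants implicit in $O(\cdot)$ depend only on $L$ and $u$. Put $\delta=t/\rho_0\leq\eps$ and $\sigma=\log(\rho/t)$. If $\eps$ is small, then Lemma \ref{lemrho} shows that on $A_t$
\begin{equation}\label{band}
\abs{d\ell}^2\geq\frac{2}{L\delta}\geq1,\qquad F(\rho)=(1+O(\delta))F.
\end{equation}

Next we construct an angle function. Let $j$ be an integer closest to $F(t)/(2\pi t)$. Since $F\geq\rho_0$, we have $2\pi jt/F(t)=1+O(\delta)$. Define $\theta:A_t\to\RR/2\pi\ZZ$ by requiring
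\begin{equation}
d\theta(e_2)=2\pi j\abs{\D\rho}/F(t)\qquad\text{on the circle }\{\rho=t\},
\end{equation}
and by extending it to be constant along the gradient lines of $\rho$. Then $\D\theta=(f/t)J\D\rho$ for a positive function $f$, with $f=1+O(\delta)$ on $\{\rho=t\}$. Since $d\theta$ is closed, we have $\div(f\D\rho)=0$. Along gradient lines this reads $d\log f/d\ell=6/\abs{d\ell}^2$. By \eqref{band}, $f=1+O(\delta)$ on all of $A_t$.

We now apply Lemma \ref{lemform} with
\begin{equation}
\chi=u(\sigma),\qquad U=\cos\theta\,(e_1\otimes e_1-e_2\otimes e_2)+\sin\theta\,(e_1\otimes e_2+e_2\otimes e_1).
\end{equation}
Here $\xi=d\theta+2\varpi$, where $\varpi=\langle\D e_1,e_2\rangle=\Hess\rho(\cdot,e_2)/\abs{\D\rho}$. By \eqref{reduced} and \eqref{hess},
\begin{equation}
\varpi=\frac{(K-3)e_2-\frac12\Phi^*g_\HH(\cdot,e_2)}{\abs{d\ell}}=-\tfrac14J\D\ell+E,\qquad\abs{E}\leq\frac{3+\abs{d\Phi}^2}{\abs{d\ell}}.
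\end{equation}
Consequently
\begin{equation}
\eta=(e^\sigma-\tfrac12)\D\ell+\eta',\qquad\eta'=(f-1)e^\sigma\D\ell-2JE.
\end{equation}
By Theorem \ref{thmK} and \eqref{band}, the error satisfies
\begin{equation}
\abs{\eta'}\leq C\abs{d\ell},\qquad\abs{\eta'}\abs{d\ell}\leq C\big(\delta\abs{d\ell}^2+\abs{d\Phi}^2\big).
\end{equation}
Since $\D\chi=u'(\sigma)\D\ell$, the bracket in \eqref{form} is therefore at most
\begin{equation}
i_u(\sigma)\abs{d\ell}^2+C\big(\delta\abs{d\ell}^2+\abs{d\Phi}^2\big).
\end{equation}
For any continuous function $w$, the coarea formula gives
\begin{equation}\label{coarea}
\int_{A_t}w(\sigma)\abs{d\ell}^2\rho\,dA=\int_{-\log L}^{\log L}w(\sigma)F(te^\sigma)\,d\sigma.
\end{equation}
Combining this with \eqref{band} and \eqref{smallenergy}, we find
\begin{equation}
\frac{Q(h)}{4\pi^2}\leq-F+C\eps F,\qquad\frac{\norm{h}^2}{4\pi^2}\leq C\delta F.
\end{equation}
For small $\eps$ it follows that $Q(h)/\norm{h}^2\leq-1/(2C\delta)\leq-\eps/\delta$. Lemma \ref{lemQ} finishes the proof.
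\end{proof}

\section{Estimates for toric Einstein metrics}\label{secest}

It remains to find an annulus on which \eqref{smallenergy} holds. The idea is to show that $\Phi$ is bounded outside a thin layer along $\partial B$. This is where the smoothness of $\Sigma$ along the singular orbits and the number $D$ enter.

\subsection{Killing fields}
The first step is a maximum principle, similar in spirit to the gradient estimate for static metrics in \cite{BGH}.

\begin{lemma}\label{lemkilling}
If $X$ is the Killing field generated by a rod vector, then $\abs{\D_YX}\leq2D\abs{Y}$ for every tangent vector $Y$ of $\Sigma$.
\end{lemma}

\begin{proof}
Regard $\D X$ as a 2-form, and let $\psi$ be its self-dual part. Let $\mathcal R=W^++\Id$ be the curvature operator on $\Lambda^+$. Since $X$ is Killing and $g$ is Einstein,
\begin{equation}
\D_Y\psi=\pm\mathcal R\big((X\wedge Y)^+\big),
\end{equation}
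with a fixed sign that depends on conventions. The Hodge Laplacian of $X$ is $6X$, so that of $\psi$ is $6\psi$. The Weitzenb\"ock formula then gives $\D^*\D\psi=2\mathcal R\psi$.

Suppose that $\abs{\psi}^2$ attains its maximum at a point where $X\neq0$. At this point the map $Y\mapsto(X\wedge Y)^+$ is onto $\Lambda^+$. Hence $d\abs{\psi}^2=0$ forces $\mathcal R\psi=0$. Also $\D\psi\neq0$, because $\tr\mathcal R=3$. Therefore
\begin{equation}
\tfrac12\Lap\abs{\psi}^2=\abs{\D\psi}^2-2\langle\mathcal R\psi,\psi\rangle>0,
\end{equation}
a contradiction. So the maximum of $\abs{\psi}$ is attained at a zero of $X$. The same holds for the anti-self-dual part.

At a zero, $\D X$ rotates two orthogonal planes with speeds $a$ and $b$. Over an open edge these speeds are $\pm1$ and $0$. Over a corner they are, up to sign, the coefficients of the given rod vector in the basis formed by the two adjacent labels. In both cases $\abs{a},\abs{b}\leq D$. The self-dual and anti-self-dual parts have operator norms $\abs{a\pm b}/2\leq D$ there. These operator norms are fixed multiples of the pointwise norms, so they are at most $D$ everywhere.
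\end{proof}

\subsection{The shape of the orbits}
We take two adjacent rod vectors as our basis of $\ZZ^2$, and denote their Killing fields by $X_1,X_2$. This choice does not affect $\rho$ or $\abs{d\Phi}$.

\begin{lemma}\label{lemshape}
If $\rho_0\leq1$, then $d_\HH(\Phi,\Id)\leq4\log(4D)$ on the set $\{\rho\geq\rho_0^2\}$.
\end{lemma}

\begin{proof}
Put $q_i=d\ell(e_i)^2-\abs{d\Phi(e_i)}^2$. Using \eqref{shape} with $Y_i=e_i$, we have $q_i=4\det S_i$ and $\D_{e_i}X_j=S_iX_j$. So Lemma \ref{lemkilling} gives
\begin{equation}
\rho\abs{q_i}=4\abs{\D_{e_i}X_1\wedge\D_{e_i}X_2}\leq16D^2.
\end{equation}
By \eqref{reduced} and \eqref{hess}, $\Hess\rho(e_1,e_1)=-3\rho+\tfrac14\rho(q_1-q_2)\leq8D^2$. Together with Lemma \ref{lemrho}(i), this shows that along gradient lines
\begin{equation}\label{ode}
-8\rho\leq\frac{d}{d\rho}\abs{\D\rho}^2\leq16D^2.
\end{equation}

Let $x\in B^\circ$ be a point where $y=\abs{\D\rho}(x)$ satisfies $y^2\geq32D^2\rho(x)$. Follow the gradient line downwards from $x$. By \eqref{ode} and $\rho\leq1$, along this line
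\begin{equation}
\tfrac12y^2\leq\abs{\D\rho}^2\leq y^2+4\rho(x)^2\leq\tfrac98y^2.
\end{equation}
So the line has length at most $\sqrt2\rho(x)/y\leq\sqrt2y/(32D^2)$. It ends at a point of $\partial B$ where $\D\rho\neq0$, which must lie on an open edge. At that point $\abs{X_j}\leq\sqrt{9/8}\,Dy$ by \eqref{edge}. The function $\abs{X_j}$ is $2D$-Lipschitz by Lemma \ref{lemkilling}, so $\abs{X_j}(x)\leq2Dy$. We conclude that
\begin{equation}\label{trace}
\tr\Phi=\frac{\abs{X_1}^2+\abs{X_2}^2}{\rho}\leq\frac{8D^2\abs{\D\rho}^2}{\rho}
\end{equation}
at $x$. Near a corner, \eqref{trace} holds at all points up to a factor $1+o(1)$. Indeed, $X_j$ vanishes at the corner, and $\abs{\D\rho}$ is asymptotic to the distance from it.

Now consider the open set
\begin{equation}
\Omega=\{x\in B^\circ:\abs{\D\rho}^2<32D^2\rho\}.
\end{equation}
Its closure meets $\partial B$ only in corners. By \eqref{trace}, the upper limit of $\tr\Phi$ at every point of $\partial\Omega$ is at most $256D^4$. The function $\tr\Phi$ is a convex function on $\HH$ composed with a weighted harmonic map, so $\div(\rho\D\tr\Phi)\geq0$. By the maximum principle, $\tr\Phi\leq256D^4$ on $\Omega$.

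Finally, $\Omega$ contains $\{\rho\geq\rho_0^2\}$, because $\abs{\D\rho}^2\leq4\rho_0^2$ by Lemma \ref{lemrho}(ii). The claim follows from $\tr\Phi=2\cosh d_\HH(\Phi,\Id)$.
\end{proof}

\subsection{The choice of the annulus}
We can now put the pieces together.

\begin{proof}[Proof of Theorem \ref{thm2}]
Let $L$ and $\eps$ be as in Proposition \ref{propkasner}. Put
\begin{equation}
R=4\log(4D),\qquad n=\left\lceil R\sqrt{2/(\eps\log L)}\right\rceil.
\end{equation}
Then $L^{4n}\leq C_0D^N$ for universal constants $C_0\geq1$ and $N$. Set $c=\eps/C_0$, and assume $D^N\vol(\Sigma)\leq c$. By Lemma \ref{lemrho}(iii) we have $\rho_0\leq F\leq\vol(\Sigma)$. Hence
\begin{equation}\label{small}
L^{4n}\rho_0\leq\frac{\eps}{c}D^N\vol(\Sigma)\leq\eps.
\end{equation}
In particular $\rho_0\leq1$, so Lemma \ref{lemshape} applies.

Let $w=\tfrac12d_\HH(\Phi,\Id)^2$. On $\HH$, the Hessian of half the squared distance from a point is at least $g_\HH$. Therefore
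\begin{equation}\label{subharm}
\div(\rho\D w)\geq\rho\abs{d\Phi}^2.
\end{equation}
By Lemma \ref{lemshape}, $\abs{\D w}\leq R\abs{d\Phi}$ on $\{\rho\geq\rho_0^2\}$.

Let $\zeta$ be the function that equals $0$ for $\rho\leq\rho_0^2$, equals $1$ for $\rho\geq L^{2n}\rho_0^2$, and is affine in $\ell$ in between. Multiply \eqref{subharm} by $\zeta^2$, integrate by parts, and apply the Cauchy-Schwarz inequality. Using the coarea formula as in \eqref{coarea}, we obtain
\begin{equation}
\int_B\zeta^2\abs{d\Phi}^2\rho\,dA\leq4R^2\int_B\abs{\D\zeta}^2\rho\,dA\leq\frac{2R^2F}{n\log L}.
\end{equation}

Consider the $n$ annuli $A_t$ with $t=L^{2n+2i-1}\rho_0^2$, for $i=1,\ldots,n$. They lie in $\{\zeta=1\}$ and have disjoint interiors. So one of them satisfies
\begin{equation}
\int_{A_t}\abs{d\Phi}^2\rho\,dA\leq\frac{2R^2F}{n^2\log L}\leq\eps F.
\end{equation}
For this annulus, \eqref{small} gives $t/\rho_0\leq(\eps/c)D^N\vol(\Sigma)\leq\eps$. Proposition \ref{propkasner} now yields
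\begin{equation}
\kappa(\Sigma)\leq-2-\frac{\eps\rho_0}{t}\leq-2-\frac{c}{D^N\vol(\Sigma)}\leq-3.
\end{equation}
By Theorem \ref{criterion}, the cone is unstable.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor1}]
By Myers' theorem, $\Sigma$ has diameter at most $\pi$. Cheeger-Naber \cite{CN} proved that closed four-manifolds with $\abs{\Rc}$ and diameter bounded above and volume bounded below fall into finitely many diffeomorphism types. Hence $b_2\to\infty$ forces $\vol(\Sigma)\to0$, and then $\kappa\to-\infty$ by Theorem \ref{thm2}. If the cone is stable, Theorem \ref{thm2} gives $\vol(\Sigma)>cD^{-N}$, and the same finiteness theorem gives the second assertion.
\end{proof}

\end{document}
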